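\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Martin boundary of a killed random walk\\ on a cone or a star-shaped domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Martin boundary is determined for a random walk on $\Z^d$ killed outside an unbounded star-shaped uniform domain. This class contains all convex cones and all Lipschitz cones, convex or not. Under the moment condition of Ney and Spitzer, the Martin kernel converges in every direction, including those along the boundary. When the drift is nonzero, the full Martin compactification is the radial one and all its boundary points are minimal. No subexponential moment can replace the exponential one. The proof rests on a boundary Harnack argument in windows that move with the drift of a twisted walk.
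\end{abstract}

\section{Introduction}

The Martin compactification of a transient Markov chain with Green function $G$ is obtained by adding to the state space the pointwise limits of the kernels $G(\cdot,z_n)/G(z_0,z_n)$. The construction goes back to Martin, Doob and Hunt; see \cite{Dynkin} or Chapter IV of \cite{Woess}. For a random walk on $\Z^d$ with nonzero drift and enough exponential moments, Ney and Spitzer \cite{NS} showed that the compactification is radial: as $|z_n|\to\infty$, the kernels converge exactly when $z_n/|z_n|$ does.

We extend this description to walks killed outside a convex cone, and to a much larger class of domains. The difficulty lies in the directions along the boundary, where the walk feels the killing at every scale.

Ignatiouk-Robert and Loree \cite{IL} treated the quadrant. They combined large deviations with the results of \cite{I08} on half-spaces, for jumps having all exponential moments and aperiodic coordinates. Duraj \cite{Duraj} constructed harmonic functions in convex cones and conjectured the radial description for planar ones. For the orthant, Ignatiouk-Robert \cite{I09} reduced the problem to the uniqueness of the positive harmonic function of a centered walk. Such uniqueness theorems were later proved by Mustapha and Sifi \cite{MS} for bounded jumps in Lipschitz domains, and by Duraj, Raschel, Tarrago and Wachtel \cite{DRTW} in convex cones. The last paper leaves the Ney--Spitzer theorem in cones to future work. Nguyen and Wachtel \cite{NW} recently obtained limit theorems in the quadrant for a drift along an axis.

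The closest results are two theorems of Ignatiouk-Robert. For a closed convex cone, \cite{I20} gives the limit of the kernel in a direction $q$ provided that the walk twisted to have drift along $q$ has a nonintegrable exit time. This covers all directions when the boundary of the cone is $C^1$, but not the directions along sharp edges. For an arbitrary open cone, \cite{I24} gives the exact asymptotics of the Green function in the interior directions. To our knowledge, the full boundary was not known for general convex cones or for general Lipschitz cones.

Our idea is to compare harmonic functions of the twisted walk in windows of width $\sqrt t$ around its mean position at time $t$. The comparison is uniform in the direction and requires no smoothness of the boundary, no translation invariance and no convexity.

Let $d\ge2$, let $\Omega\ne\R^d$ be an unbounded open subset of $\R^d$, and put $\delta(x)=\dist(x,\R^d\setminus\Omega)$. We suppose throughout that $\Omega$ is
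\begin{itemize}
\item \emph{star-shaped}: $\lambda\Omega\subset\Omega$ for $0<\lambda\le1$;
\item \emph{uniform}: for some $\kappa\ge1$, any $x,x'\in\Omega$ are joined in $\Omega$ by a curve of length at most $\kappa|x-x'|$, every point $w$ of which satisfies $\kappa\delta(w)\ge\min(|w-x|,|w-x'|)$.
\end{itemize}
The state space is any set $E$ such that, for some $\ell>0$,
\begin{equation}\label{E}
\{z\in\Z^d:\delta(z)\ge\ell\}\subset E\subset\{z\in\Z^d:\dist(z,\Omega)\le\ell\}.
\end{equation}
Open and closed convex cones with nonempty interior are covered. So are cones over connected Lipschitz domains of the sphere, such as the complement of an orthant, and convex domains containing a translate of an open cone (see Section \ref{s8}). The case $E=\Z^d$ corresponds to $\Omega=\R^d\setminus\{0\}$.

Let $(S(t))$ be a random walk on $\Z^d$ with jump law $\mu$, and let $(Z(t))$ be this walk killed at $\tau=\inf\{t\ge0:S(t)\notin E\}$. Denote by $G(z,z')$ the Green function of $(Z(t))$ and by $F(z,z')$ the probability that it visits $z'$ when started at $z$. Our hypotheses are the following.
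\begin{itemize}
\item[(H1)] \emph{The walk $(S(t))$ is irreducible on $\Z^d$.}
\item[(H2)] \emph{For every $r>0$,} \ $\inf\{F(z,z'): z,z'\in E,\ \delta(z)\ge\ell,\ |z-z'|\le r\}>0$.
\item[(H3)] \emph{The function $\varphi(a)=\sum_z\mu(z)e^{a\cdot z}$ is finite in a neighborhood of $D=\{a\in\R^d:\varphi(a)\le1\}$.}
\end{itemize}
We fix $z_0\in E$ with $\delta(z_0)\ge\ell$. Let $m$ be the mean of $\mu$. We exclude the only recurrent case, namely $m=0$ and $E=\Z^2$.

If $m\neq0$, then $D$ is compact and strictly convex, and $a\mapsto\nabla\varphi(a)/|\nabla\varphi(a)|$ is a homeomorphism from $\partial D$ onto the unit sphere \cite{Hen,NS}. We denote its inverse by $q\mapsto a(q)$, and write $a(y)=a(y/|y|)$ for $y\ne0$. If $m=0$, then $D=\partial D=\{0\}$ and we put $a(q)=0$. Let
\[
\Lambda=\{q\in\R^d:|q|=1,\ \R_+q\subset\overline\Omega\},\qquad \Gamma=\{a(q):q\in\Lambda\}.
\]
The set $\Lambda$ consists of the directions in which one can go to infinity in $E$. Finally, let $\sigma_R=\inf\{t\ge0:|S(t)|\ge R\}$.

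\begin{theorem}\label{t1}
Assume \textup{(H1)--(H3)}. For every $a\in\Gamma$ and $z\in E$, the limit
\begin{equation}\label{h}
h_a(z)=\lim_{R\to\infty}\frac{\E_z\bigl(e^{a\cdot S(\sigma_R)},\ \sigma_R<\tau\bigr)}{\E_{z_0}\bigl(e^{a\cdot S(\sigma_R)},\ \sigma_R<\tau\bigr)}
\end{equation}
exists and is finite. For every $q\in\Lambda$ and every sequence $z_n\in E$ with $|z_n|\to\infty$ and $z_n/|z_n|\to q$,
\begin{equation}\label{main}
\lim_{n\to\infty}G(z,z_n)/G(z_0,z_n)=h_{a(q)}(z)\qquad\forall z\in E.
\end{equation}
\end{theorem}

The limits have a simple characterization.

\begin{theorem}\label{t2}
Assume \textup{(H1)--(H3)} and let $a\in\Gamma$. The function $h_a$ is harmonic for $(Z(t))$, and $e^{-a\cdot z}h_a(z)$ is bounded by a polynomial. Every nonnegative function with these two properties is a multiple of $h_a$.
\end{theorem}

Hypothesis (H3) is that of Ney and Spitzer. Hypothesis (H2) is weaker than the communication condition used in \cite{IL,I20}. For a closed convex cone, and for the quadrant of \cite{IL}, it follows from the irreducibility of $(Z(t))$. For an orthant it always holds once the inaccessible points are deleted (Proposition \ref{p8}). Thus Theorem \ref{t1} contains the main theorem of \cite{IL}, and the explicit functions found there are, up to normalization, the functions \eqref{h}. For $m=0$ and a convex cone, the boundary was already known under weaker moment assumptions \cite{DRTW}. We do not obtain exact asymptotics of $G$ itself, and narrow domains such as slabs and paraboloids are outside our class.

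\begin{cor}\label{c1}
Assume \textup{(H1)--(H3)}.

\textup{(1)} The functions $h_a$, $a\in\Gamma$, are distinct and minimal. Every nonnegative harmonic function equals $\int_\Gamma h_a\,d\nu(a)$ for a unique finite measure $\nu$.

\textup{(2)} If $m\ne0$, a sequence $z_n\in E$ with $|z_n|\to\infty$ converges in the Martin compactification if and only if $z_n/|z_n|$ converges. The full compactification is homeomorphic to the closure of $\{z/(1+|z|):z\in E\}$ in $\R^d$.

\textup{(3)} If $m=0$, the Martin boundary is a single point.
\end{cor}

Exponential moments cannot be dispensed with, even for the quadrant and the direction of the drift.

\begin{prop}\label{p1}
Let $g:\R_+\to\R_+$ satisfy $g(r)/r\to0$ as $r\to\infty$, and let $E=\{1,2,\dots\}^2$. There is a law $\mu$ satisfying \textup{(H1)}, \textup{(H2)} and $\sum_z\mu(z)e^{g(|z|)}<\infty$, whose mean $m$ has positive coordinates, such that the Martin kernel fails to converge along some sequence with $|z_n|\to\infty$ and $z_n/|z_n|\to m/|m|$.
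\end{prop}

Section \ref{s2} outlines the proof, and Section \ref{s3} collects geometric and probabilistic tools. Lower and upper estimates for the twisted walk are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} establishes the uniqueness of harmonic functions of polynomial growth. The two theorems and the corollary follow in Section \ref{s7}. Section \ref{s8} discusses the hypotheses and proves Proposition \ref{p1}.

\section{Twisted walks and moving windows: A sketch of proofs}\label{s2}

For $a\in\partial D$, let $\P^a_z$ be the law of the walk started at $z$ with jump law $\mu_a(w)=e^{a\cdot w}\mu(w)$. Its drift is $v=v(a)=\nabla\varphi(a)$, and the hitting probabilities of the killed walk are
\begin{equation}\label{twist}
F^a(z,z')=e^{a\cdot(z'-z)}F(z,z').
\end{equation}
Functions on $E$ are extended by zero to $\Z^d$. A function $f\ge0$ is \emph{$a$-harmonic at} $z\in E$ if $f(z)=\E^a_zf(S(1))$. It is \emph{$a$-superharmonic} if $f(z)\ge\E_z^af(S(1))$ for all $z\in E$.

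As in \cite{NS,IL}, we twist the walk so that it drifts towards the target $y$. There are then three steps.

(1) With $a=a(y)$, the walk can follow the segment $[0,y]$ at a constant cost for each dyadic scale. Hence $F^a(z_0,y)\ge|y|^{-K}$.

(2) At time $t$, the walk is unlikely to lie in a thin layer around $\partial\Omega$. The size of a harmonic function at one scale is therefore controlled by its values in the interior, plus an arbitrarily small multiple of its size at the next scale. Iteration gives
\[
F^a(z,y)\le C(1+|z|)^pF^a(z_0,y),
\]
with constants independent of $z$ and $y$. So the limit points of the twisted kernels are harmonic and have polynomial growth.

(3) The same inequality shows that a subharmonic function of polynomial growth is zero if it vanishes in the interior windows at half of the scales. This implies that a nonnegative harmonic function of polynomial growth is unique up to a factor.

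Steps (2) and (3) adapt ideas from the boundary Harnack principle for elliptic equations. See Aikawa \cite{Aik} for uniform domains, and De Silva and Savin \cite{DS} for a proof based on a subsolution estimate and an iteration over scales. For centered walks with bounded jumps, a boundary Harnack approach appears in \cite{MS}.

\section{Preliminary results}\label{s3}

From here to the end of Section \ref{s7} we assume (H1)--(H3). Replacing $\mu$ by $(\mu+\mathbf 1_{\{0\}})/2$ changes neither $D$, $a(q)$, $F$, the harmonic functions, nor the ratio in \eqref{h}. Since $G(z,z')=F(z,z')G(z',z')$, it does not change the Martin kernel either. We therefore assume $\mu(0)>0$.

Constants may depend on $\mu,\Omega,E,z_0$ and on the parameters named in a statement. \emph{They never depend on $a\in\partial D$.}

\subsection{Geometry of the domain}

The function $\delta$ is $1$-Lipschitz. As $\Omega$ is star-shaped, $0\in\overline\Omega$ and
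\begin{equation}\label{star}
\delta(\lambda x)\ge\lambda\delta(x),\qquad\dist(\lambda x,\Omega)\le\lambda\dist(x,\Omega)\qquad(0<\lambda\le1).
\end{equation}

\begin{lemma}\label{geo}
\textup{(i)} For $x\in\overline\Omega$ and $r>0$, there is $w$ with $|w-x|\le r$ and $\delta(w)\ge r/(2\kappa)$.

\textup{(ii)} If $\delta(x),\delta(x')\ge r>0$, then $x$ and $x'$ are joined by a curve of length at most $\kappa|x-x'|$ on which $\delta\ge r/(2\kappa)$.

\textup{(iii)} For $L\ge1$ and $\eps>0$ there is $\eta>0$ such that, for all large $r$, every ball of radius $Lr$ contains at most $\eps r^d$ points $z\in E$ with $\delta(z)<\eta r$.
\end{lemma}

\begin{proof}
(i) Take $x_1,x_2\in\Omega$ with $|x_1-x|\le r/2$ and $|x_2-x_1|\ge r$. Choose $w$ on the curve joining them with $|w-x_1|=r/2$.

(ii) On the curve given by uniformity, $\delta\ge r/2$ within distance $r/2$ of an endpoint, and $\delta\ge r/(2\kappa)$ elsewhere.

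(iii) A closed cube $Q$ of side $s$ contains a point at distance at least $s/(8\kappa)$ from $\partial\Omega$. This is clear if the center is farther than $s/4$ from $\partial\Omega$, and follows from (i) otherwise. Fix an integer $M>8\kappa\sqrt d$. When $Q$ is divided into $M^d$ equal cubes, one of them misses $\partial\Omega$. By induction, $Q\cap\partial\Omega$ is covered by $(M^d-1)^k$ cubes of side $sM^{-k}$. Its $sM^{-k}$-neighborhood thus has volume at most $3^d(1-M^{-d})^ks^d$.

Let $Q$ be concentric with the given ball, with $s=4Lr$. Choose $k$ so that this volume is at most $\eps r^d$, and put $\eta=M^{-k}$. By \eqref{E}, each point to be counted lies within $\max(\eta r,\ell)$ of $\partial\Omega$. For large $r$, the unit cube centered at it lies in the above neighborhood.
\end{proof}

\subsection{Walks following a curve}

Put $\zeta(t)=S(t)-S(0)-tv$. By (H3) and the compactness of $\partial D$, we have $\E^ae^{b\cdot\zeta(1)}\le e^{C|b|^2}$ for small $|b|$. Hence $\E^a|\zeta(t)|^2\le Ct$, and there is $A\ge1$ such that for all large $r$,
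\begin{equation}\label{exp}
\E^a e^{|\zeta(t)|/r}\le A\qquad(0\le t\le4r^2).
\end{equation}
We use the uniform local limit theorem (\cite{NS}, Section 2; it is the classical one when $m=0$). If $g_a$ is the centered Gaussian density with the covariance matrix of $\mu_a$, then
\[
t^{d/2}\,\P^a_0(S(t)=z)-g_a\bigl((z-tv)/\sqrt t\,\bigr)\longrightarrow0\qquad(t\to\infty),
\]
uniformly in $z\in\Z^d$ and $a\in\partial D$. In particular,
\begin{align}
\P_w^a(S(t)=z)&\le Ct^{-d/2}&&\text{for all }t\ge1,\label{up}\\
\P_w^a(S(t)=z)&\ge ct^{-d/2}&&\text{if $t$ is large and }|z-w-tv|\le3\sqrt t.\label{low}
\end{align}

\begin{lemma}\label{curve}
For $B\ge1$ there are $c>0$ and $N_0$ with the following property. Let $N\ge N_0$ be an integer. Let $\psi:[0,N]\to\R^d$ have endpoints in $\Z^d$, and suppose that $u\mapsto\psi(u)-uv$ is $(B/\sqrt N)$-Lipschitz. Then
\[
\P^a_{\psi(0)}\Bigl(S(N)=\psi(N),\ \max_{t\le N}|S(t)-\psi(t)|\le\sqrt N/B\Bigr)\ge cN^{-d/2}.
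\]
\end{lemma}

\begin{proof}
Let $L\ge6$ and $|z-w-nv|\le3\sqrt n$. Suppose that $S(0)=w$, $S(n)=z$ and $\max_{t\le n}|\zeta(t)|>L\sqrt n$. Then either $|\zeta(t)|>L\sqrt n$ for some $t\le n/2$, or $|\zeta(n)-\zeta(t)|>(L-3)\sqrt n$ for some $t\in[n/2,n]$. Each alternative involves at most $n/2$ jumps and has probability at most $CL^{-2}$, by Kolmogorov's inequality. Apply \eqref{up} to the remaining jumps and compare with \eqref{low}. For a large fixed $L$ and all large $n$, we get
\begin{equation}\label{bridge}
\P^a_w\Bigl(S(n)=z,\ \max_{t\le n}|\zeta(t)|\le L\sqrt n\Bigr)\ge c\,n^{-d/2}.
\end{equation}

Fix an integer $M\ge2B^2(L+2)^2$. Divide $[0,N]$ into $M$ intervals of length $n$ or $n+1$, where $n=\lfloor N/M\rfloor$. On an interval of length $n'$, the function $\psi(u)-uv$ varies by at most $\sqrt{n'}$. Prescribe the positions of the walk at the $M-1$ interior division times, each within $\sqrt n$ of $\psi$, and prescribe $S(N)=\psi(N)$. Then \eqref{bridge} applies on every interval. On the resulting event,
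\[
|S(t)-\psi(t)|\le(L+2)\sqrt{2N/M}\le\sqrt N/B\qquad(t\le N).
\]
It remains to sum over the positions, of which there are at least $cn^{d/2}$ at each interior division time.
\end{proof}

\section{Lower estimates}\label{s4}

The aim of this section is the following bound.

\begin{prop}\label{lower}
There is $K>0$ such that $F^{a(y)}(z_0,y)\ge|y|^{-K}$ for all $y\in E$ with $|y|\ge2$.
\end{prop}

For $a\in\partial D$ and $B\ge1$, define the windows
\[
W_B(s,r)=\{x\in\R^d:|x-sv|\le Br,\ \delta(x)\ge r/B\}.
\]
They increase with $B$, and by \eqref{star},
\begin{equation}\label{scale}
\lambda W_B(s,r)\subset W_{B/\lambda}(\lambda s,r)\qquad(0<\lambda\le1).
\end{equation}

\begin{lemma}\label{tube}
For $B\ge1$ there is $c>0$ such that the following holds for all large $r$. If the integers $t<s$ satisfy $t\ge r^2/B$ and $r^2/B\le s-t\le Br^2$, then
\[
\P^a_w\bigl(Z(s-t)=z\bigr)\ge cr^{-d}
\]
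for all lattice points $w\in(t/s)W_B(s,r)$ and $z\in W_B(s,r)$.
\end{lemma}

\begin{proof}
By Lemma \ref{geo}(ii), there is a curve $\beta:[t,s]\to\Omega$ from $(s/t)w$ to $z$, with constant speed and length at most $2\kappa Br$, on which $\delta\ge r/(2\kappa B)$. Put $\psi(u)=(u/s)\beta(u)$, so that $\psi(t)=w$ and $\psi(s)=z$. Since $t/s\ge1/(1+B^2)$, \eqref{star} gives $\delta(\psi(u))\ge c'r$.

We have $|\beta(u)-sv|\le(2\kappa+1)Br$. Hence
\[
\psi(u)-uv=(u/s)(\beta(u)-sv)
\]
has Lipschitz constant at most $(4\kappa+1)B^2/r$. For large $r$, all lattice points within $c'r/2$ of $\psi$ belong to $E$. Apply Lemma \ref{curve} to $\psi(t+\cdot)$, with $N=s-t$ and a sufficiently large parameter.
\end{proof}

Call a time $s\ge0$ \emph{regular} (for $a$) if $\dist(sv,\Omega)\le\ell$. By \eqref{star}, any time preceding a regular one is regular. If $a\in\Gamma$, all times are regular.

Put $B_0=4\kappa$. If $s$ is regular and $r\ge\ell$, Lemma \ref{geo}(i) shows that $W_{B_0}(s,r)$ contains a ball of radius $r/B_0$. For integers $0<t<s$, let
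\[
\Delta(t,s)=\Z^d\cap(t/s)\,W_{B_0}\bigl(s,\sqrt{s-t}\,\bigr).
\]
If $s\le11t$ is regular and $s-t$ is large, this set has at least $c(s-t)^{d/2}$ points, and $\delta\ge\ell$ on it.

\begin{lemma}\label{chain}
There are $c_0\in(0,1)$ and $g_0$ with the following property. Let $t<s<u$ be integers with $u$ regular, $s\le11t$ and $u\le11s$. Suppose that $s-t$ and $u-s$ are at least $g_0$ and have ratio in $[1/16,16]$. Then
\[
\P^a_w\bigl(Z(s-t)\in\Delta(s,u)\bigr)\ge c_0\qquad\forall w\in\Delta(t,s).
\]
\end{lemma}

\begin{proof}
Put $r=\sqrt{s-t}$. By \eqref{scale}, $\Delta(s,u)\subset W_{44B_0}(s,r)$. Apply Lemma \ref{tube} with $B=44B_0$ and sum over $z\in\Delta(s,u)$.
\end{proof}

We shall work at the scales
\[
r_j=2^j,\qquad n_j=4^j,\qquad\Delta_j=\Delta(n_j,n_{j+1}),
\]
and write $f_j^*=\min_{\Delta_j}f$. Fix $j_1$ so large that Lemma \ref{chain}, and the remark before it, apply to gaps of size at least $3n_{j_1}$. Let $f$ be $a$-superharmonic, let $j_1\le j\le i$, and let $n_{i+1}$ be regular. Then
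\begin{equation}\label{harn}
f_i^*\le c_0^{-(i-j)}f_j^*\qquad\text{and}\qquad f_i^*\le Cc_0^{-i}f(z_0).
\end{equation}
The first inequality follows from Lemma \ref{chain}. For the second, note that $f(z_0)\ge F^a(z_0,w)f(w)$ and that $\Delta_{j_1}$ lies in a bounded set independent of $a$. So $f^*_{j_1}\le Cf(z_0)$ by (H2) and \eqref{twist}.

\begin{proof}[Proof of Proposition \ref{lower}]
By (H2) we may take $|y|$ large. Let $a=a(y)$.

Suppose first that $m\ne0$. Then $y=Tv$ with $T$ comparable to $|y|$, and $N=\lfloor T\rfloor$ is regular by \eqref{E}. Choose $J$ with $3n_J\le N<12n_J$, and consider the times
\[
n_{j_1},\ n_{j_1+1},\ \dots,\ n_J,\ N-n_J,\ N-n_{J-1},\ \dots,\ N-n_{j_1}.
\]
The middle gap lies in $[n_J,10n_J)$, so Lemma \ref{chain} applies to any three consecutive times. From any point of $\Delta_{j_1}$, the killed walk therefore reaches $\Delta(N-n_{j_1+1},N-n_{j_1})$ with probability at least $c_0^{2J}$. This last set lies at bounded distance from $y$, and $\delta\ge\ell$ on it. Using (H2) and \eqref{twist} at both ends, we get $F^a(z_0,y)\ge c\,c_0^{2J}$. This suffices because $J=O(\log|y|)$.

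Suppose now that $m=0$. Take $x\in\overline\Omega$ with $|x-y|\le\ell$, and $J$ with $r_{J-1}<|x|\le r_J$. For $x'\in\{0,x\}$, Lemma \ref{geo}(i) gives a ball $U(x',j)$ of radius $r_j/B_0$, lying within $2r_j$ of $x'$, on which $\delta\ge r_j/B_0$. For a large fixed $j_2$, consider the balls
\[
U(0,j_2),\ \dots,\ U(0,J),\ U(x,J),\ \dots,\ U(x,j_2).
\]
Apply Lemma \ref{curve}, with $N=n_j$, to the curves of Lemma \ref{geo}(ii) and sum over the endpoint. This shows that the killed walk passes from any lattice point of one ball to the next ball with probability at least $c$. We conclude as before.
\end{proof}

\section{Upper estimates}\label{s5}

Here we show that a polynomial lower bound at one point implies a polynomial upper bound everywhere.

\begin{prop}\label{upper}
For every $K>0$ there are $C$ and $p$ with the following property. Let $a\in\partial D$ and $R\ge1$, and suppose that all times $s$ with $s|v|\le R$ are regular. Let $f:E\to[0,1]$ be $a$-superharmonic, and $a$-harmonic at every $z\in E$ with $|z|<R$. If $f(z_0)\ge R^{-K}$, then
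\[
f(z)\le C(1+|z|)^pf(z_0)\qquad\forall z\in E.
\]
\end{prop}

We measure functions $f\ge0$ with the weights
\[
V_j(z)=\exp\bigl(|z-n_jv|/r_j\bigr),\qquad\|f\|_j=\sup_{z\in E}f(z)/V_j(z).
\]
Under $\P^a_z$ we have $S(t)-(n_j+t)v=z-n_jv+\zeta(t)$. Since $r_{j+1}=2r_j$, \eqref{exp} gives, for large $j$,
\begin{equation}\label{V}
\E^a_z\bigl(V_{j+1}(S(3n_j))^2\bigr)\le AV_j(z).
\end{equation}
Given $B\ge2B_0$ and $\theta\in\{4^{-k}:k\ge0\}$, put
\[
t_j=(4-\theta)n_j,\qquad\G_j=\Z^d\cap(t_j/n_{j+1})\,W_B(n_{j+1},r_j).
\]
For large $j$, the time $t_j$ is an integer and $\G_j\subset E$. The next lemma says that paths avoiding $\G_j$ contribute little.

\begin{lemma}\label{contr}
For every $\gamma\in(0,1)$ one can choose $B$ and $\theta$ so that, for all large $j$ and all $z\in\Z^d$,
\[
\E^a_z\bigl(V_{j+1}(S(3n_j)),\ S(3n_j)\in E,\ S(t_j-n_j)\notin\G_j\bigr)\le\gamma V_j(z).
\]
\end{lemma}

\begin{proof}
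Write $n=n_j$, $r=r_j$, $t=t_j$, $s=4n$ and $X(u)=S(u-n)$. Let $\mathcal B$ be the event $\{X(s)\in E,\ X(t)\notin\G_j\}$. By \eqref{V} and the Cauchy--Schwarz inequality, the left-hand side is at most $(AV_j(z)\P^a_z(\mathcal B))^{1/2}$. This settles the case $V_j(z)\ge A/\gamma^2$.

Otherwise $|z-nv|\le r\log(A/\gamma^2)$. Since $V_j\ge1$, it is enough to prove that $\P^a_z(\mathcal B)\le3\eps$, where $\eps=\gamma^2/(3A)$. We choose three parameters in turn.

First, by Chebyshev's inequality, choose $L\ge1$ with
\[
\P^a_z\bigl(|X(s)-sv|>Lr\bigr)\le\eps .
\]
Second, by \eqref{up} and Lemma \ref{geo}(iii), choose $B\ge\max(L+1,2B_0)$ so that for large $j$,
\[
\P^a_z\bigl(X(s)\in E,\ |X(s)-sv|\le Lr,\ \delta(X(s))<2r/B\bigr)\le\eps .
\]
Third, put $Y=X(s)-X(t)-\theta nv$, so that $\E^a|Y|^2\le C\theta r^2$. Choose $\theta\le1/(2BL)$ with
\[
\P^a_z\bigl(|Y|>r/(4B)\bigr)\le\eps .
\]

Suppose that $X(s)\in E$ and that none of these three events occurs. The identity
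\[
\frac stX(t)-X(s)=\frac{\theta n}{t}\bigl(X(s)-sv\bigr)-\frac st\,Y
\]
shows that $(s/t)X(t)$ lies within $\theta Lr+r/(2B)\le r/B$ of $X(s)$. Moreover $\delta(X(s))\ge2r/B$ and $|X(s)-sv|\le Lr$. Hence $(s/t)X(t)\in W_B(s,r)$, that is, $X(t)\in\G_j$.
\end{proof}

In the next two lemmas $\gamma$ is fixed, and $B,\theta$ are those of Lemma \ref{contr}. The constants, and a threshold $j_0\ge j_1$ beyond which all our estimates hold, may depend on $\gamma$. Note that $c_0$ and $A$ do not depend on $\gamma$.

\begin{lemma}\label{int}
Let $f$ be $a$-superharmonic and $j\ge j_0$.

\textup{(i)} If $n_{j+1}$ is regular, then $r_j^{-d}\sum_{w\in\G_j}f(w)\le Cf_j^*$.

\textup{(ii)} If $n_{j+2}$ is regular, then $f(w)\ge cf^*_{j+1}$ for all $w\in\G_j$.
\end{lemma}

\begin{proof}
As $B\ge2B_0$, the definitions and \eqref{star} show that $4\Delta_j$ and $\Delta_{j+1}$ are contained in $W_B(n_{j+1},r_j)$. By \eqref{scale},
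\[
\G_j\subset W_{2B}(t_j,r_j),\qquad\Delta_j\subset(n_j/t_j)\,W_{2B}(t_j,r_j).
\]
By Lemma \ref{tube}, the killed walk goes from any point of $\Delta_j$ to any given point of $\G_j$ in time $t_j-n_j$ with probability at least $cr_j^{-d}$. This gives (i).

The same lemma, with parameter $\max(B,1/\theta)$, gives such a bound from $\G_j$ to $\Delta_{j+1}$ in time $\theta n_j$. Since $\Delta_{j+1}$ has at least $cr_j^d$ points, (ii) follows.
\end{proof}

Put $\eps_R=Re^{-\sqrt R/2}$ and $\eps_\infty=0$.

\begin{lemma}\label{rec}
Let $f$ be $a$-superharmonic, let $j\ge j_0$, and let $n_{j+1}$ be regular. Suppose that one of the following holds:
\begin{itemize}
\item $R=\infty$ and $f$ is $a$-harmonic on $E$;
\item $2(1+|v|)n_{j+1}\le R<\infty$, $f\le1$, and $f$ is $a$-harmonic at every $z\in E$ with $|z|<R$.
\end{itemize}
Then
\[
\|f\|_j\le\gamma\|f\|_{j+1}+Cf_j^*+C\eps_R.
\]
\end{lemma}

\begin{proof}
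Because $f\ge0$ vanishes outside $E$, we have
\begin{equation}\label{sub}
f(z)\le\E^a_zf(S(1))+\mathbf 1_{\{|z|\ge R\}}\qquad\forall z\in\Z^d.
\end{equation}
Iterate this inequality up to time $k=t_j-n_j$ and then, on the event $\{S(k)\notin\G_j\}$, up to time $3n_j$. This gives
\[
f(z)\le\E^a_z\bigl(f(S(k)),\ S(k)\in\G_j\bigr)+\E^a_z\bigl(f(S(3n_j)),\ S(k)\notin\G_j\bigr)+\sum_{t<3n_j}\P^a_z(|S(t)|\ge R).
\]
The first term is at most $Cf_j^*$, by \eqref{up} and Lemma \ref{int}(i). The second is at most $\gamma\|f\|_{j+1}V_j(z)$, by Lemma \ref{contr}.

For $R<\infty$ and $t<3n_j$, the inequality $|S(t)|\ge R$ forces $|z-n_jv+\zeta(t)|\ge R/2$. By \eqref{exp}, this has probability at most $AV_j(z)e^{-R/(2r_j)}$. Since $3n_j\le R$ and $r_j\le\sqrt R$, the sum is at most $A\eps_RV_j(z)$. Divide by $V_j(z)\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Take $\gamma=\min(c_0,4^{-K})/2$. Let $J$ be the largest integer with $2(1+|v|)n_J\le R$. Then $R\le Cn_J$, and
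\[
\|f\|_J\le1\le R^Kf(z_0)\le C4^{JK}f(z_0),\qquad\eps_R\le CR^{-K}\le Cf(z_0).
\]
For $j_0\le j\le J$, Lemma \ref{rec} and \eqref{harn} now yield
\begin{equation}\label{norm}
\|f\|_j\le\gamma^{J-j}\|f\|_J+C\sum_{i=j}^{J-1}\gamma^{i-j}c_0^{-i}f(z_0)\le C\gamma^{-j}f(z_0).
\end{equation}

Given $z\in E$, let $j\ge j_0$ be minimal with $r_j\ge|z|$, so that $r_j\le C(1+|z|)$. If $j>J$, then $R\le C(1+|z|)^2$, and the bound $f(z)\le1\le R^Kf(z_0)$ suffices.

If $j\le J$, iterate \eqref{sub} up to time $n_j$. By \eqref{exp}, $\E^a_zV_j(S(n_j))\le eA$. For $t<n_j$, the inequality $|S(t)|\ge R$ forces $|z+\zeta(t)|\ge R/2$, which has probability at most $eAe^{-\sqrt R/2}$. Together with \eqref{norm}, this gives
\[
f(z)\le eA\bigl(\|f\|_j+\eps_R\bigr)\le C\gamma^{-j}f(z_0)\le C(1+|z|)^pf(z_0).\qedhere
\]
\end{proof}

\section{Harmonic functions}\label{s6}

For $a\in\Gamma$, let $\mathcal H_a$ be the set of nonnegative $a$-harmonic functions on $E$ that are bounded by a polynomial. We prove the following Liouville property.

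\begin{prop}\label{liou}
Any two nonzero elements of $\mathcal H_a$ are proportional.
\end{prop}

It is deduced from a comparison principle. Write $\mathcal H_{a,K}$ for the set of $f\in\mathcal H_a$ such that $f(z)/(1+|z|)^K$ is bounded.

\begin{lemma}\label{dich}
For every $K>0$ there is $H\ge1$ such that any $f,g\in\mathcal H_{a,K}$ satisfy $f\le H^2g$ on $E$ or $g\le H^2f$ on $E$.
\end{lemma}

\begin{proof}
All times are regular, since $a\in\Gamma$. Fix $\gamma\le c_0/2$ with $\gamma A\,16^K<1$, and take the corresponding $B,\theta,j_0$.

Let $f\in\mathcal H_{a,K}$. Polynomial growth gives $\|f\|_J=O(4^{JK})$, so $\gamma^J\|f\|_J\to0$. Iterating Lemma \ref{rec} with $R=\infty$ and using \eqref{harn}, we obtain
\[
\|f\|_j\le C\sum_{i\ge j}\gamma^{i-j}f_i^*\le2Cf_j^*\qquad(j\ge j_0).
\]
By Lemma \ref{int}(ii), it follows that $f\ge c\|f\|_{j+1}$ on $\G_j$. Conversely, a point $w\in\G_j$ satisfies $|w-t_jv|\le Br_j$, so \eqref{exp} gives
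\[
f(w)\le\|f\|_{j+1}\,\E^a_wV_{j+1}(S(\theta n_j))\le C\|f\|_{j+1}.
\]
Hence there is $H\geq 1$, independent of $f\in\mathcal H_{a,K}$, such that
\begin{equation}\label{two}
H^{-1}\|f\|_{j+1}\le f(w)\le H\|f\|_{j+1}\qquad(w\in\G_j,\ j\ge j_0).
\end{equation}

Now take $f,g\in\mathcal H_{a,K}$, and let $I=\{j:\|f\|_{j+1}\le\|g\|_{j+1}\}$. After exchanging $f$ and $g$ if necessary, there are infinitely many $J$ such that $I$ contains at least half of the integers of $[j_0,J)$.

Put $u=(f-H^2g)^+$. This function satisfies $u(z)\le\E^a_zu(S(1))$ on all of $\Z^d$, so \eqref{V} gives $\|u\|_j\le A\|u\|_{j+1}$ for $j\ge j_0$. If moreover $j\in I$, then $u$ vanishes on $\G_j$ by \eqref{two}. In that case Lemma \ref{contr} gives
\[
u(z)\le\E^a_z\bigl(u(S(3n_j)),\ S(t_j-n_j)\notin\G_j\bigr)\le\gamma\|u\|_{j+1}V_j(z),
\]
that is, $\|u\|_j\le\gamma\|u\|_{j+1}$. Along the above values of $J$, we conclude that
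\[
\|u\|_{j_0}\le(\gamma A)^{(J-j_0)/2}\|f\|_J=O\bigl((\gamma A\,16^K)^{J/2}\bigr)\longrightarrow0.
\]
Therefore $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{liou}]
Let $f,g\in\mathcal H_{a,K}$ with $g\ne0$. The number $\lambda_*=\sup\{\lambda\ge0:\lambda g\le f\}$ is finite, and $f_1=f-\lambda_*g$ belongs to $\mathcal H_{a,K}$. For $\lambda>0$, the inequality $\lambda g\le H^2f_1$ would contradict the definition of $\lambda_*$. Lemma \ref{dich} therefore gives $f_1\le H^2\lambda g$ for every $\lambda>0$. Hence $f_1=0$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s7}

Both limits in Theorem \ref{t1} are instances of one statement.

\begin{lemma}\label{conv}
Let $a_n\in\partial D$ converge to $a\in\Gamma$, and let $R_n\to\infty$. Suppose that the triples $(a_n,R_n,f_n)$ satisfy the hypotheses of Proposition \ref{upper} with the same $K$. Then $\mathcal H_a$ contains exactly one function $f_a$ with $f_a(z_0)=1$, and $f_n/f_n(z_0)\to f_a$ pointwise.
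\end{lemma}

\begin{proof}
By Proposition \ref{upper}, $f_n(z)/f_n(z_0)\le C(1+|z|)^p$. Every subsequence thus has a further subsequence converging pointwise to some $f$, which obeys the same bound and has $f(z_0)=1$. For fixed $z\in E$ and large $n$,
\[
f_n(z)=\sum_w\mu(w)e^{a_n\cdot w}f_n(z+w).
\]
By (H3), the series $\sum_w\mu(w)e^{a\cdot w+\eps|w|}(1+|w|)^p$ converges for small $\eps>0$. Dominated convergence shows that $f\in\mathcal H_a$. By Proposition \ref{liou}, $f$ does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $a\in\Gamma$. The function $u_R(z)=\P^a_z(\sigma_R<\tau)$ is $a$-superharmonic. It is $a$-harmonic at the points of $E$ with $|z|<R$, and equals $1$ on the rest of $E$. For $w\in\Delta_j$ we have
\[
|w|+\delta(0)\ge\delta(w)\ge r_j/(4B_0).
\]
So $u_R=1$ on $\Delta_j$ for some $j=O(\log R)$, and \eqref{harn} gives $u_R(z_0)\ge R^{-K}$ for some $K$ and all $R\ge2$. By Lemma \ref{conv}, $u_R/u_R(z_0)\to f_a$ as $R\to\infty$. Since
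\[
u_R(z)=e^{-a\cdot z}\,\E_z\bigl(e^{a\cdot S(\sigma_R)},\ \sigma_R<\tau\bigr),
\]
the limit \eqref{h} exists and equals $e^{a\cdot(z-z_0)}f_a(z)$. A function $h\ge0$ is harmonic for $(Z(t))$ if and only if $e^{-a\cdot z}h(z)$ is $a$-harmonic. Theorem \ref{t2} therefore follows from Proposition \ref{liou}.

Now let $|z_n|\to\infty$ and $z_n/|z_n|\to q$. Put $a_n=a(z_n)$, $R_n=|z_n|$ and $f_n=F^{a_n}(\cdot,z_n)$. Then $a_n\to a(q)$. The function $f_n$ is at most $1$, is $a_n$-superharmonic, and is $a_n$-harmonic except at $z_n$. If $s|v(a_n)|\le R_n$, the point $sv(a_n)$ lies on the segment $[0,z_n]$, so $s$ is regular by \eqref{E} and \eqref{star}. Finally, $f_n(z_0)\ge R_n^{-K}$ by Proposition \ref{lower}. Lemma \ref{conv} and \eqref{twist} give
\[
\frac{G(z,z_n)}{G(z_0,z_n)}=e^{a_n\cdot(z-z_0)}\frac{f_n(z)}{f_n(z_0)}\longrightarrow e^{a(q)\cdot(z-z_0)}f_{a(q)}(z)=h_{a(q)}(z).\qedhere
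\]
\end{proof}

We recall two facts from Martin boundary theory \cite{Dynkin,Woess}, valid whenever all states are accessible from $z_0$. Every nonnegative harmonic function $h$ is the integral of the minimal boundary kernels against a unique finite measure $\nu_h$. If $h(z_0)=1$, the $h$-process started at $z_0$ converges almost surely to a boundary point with law $\nu_h$.

\begin{proof}[Proof of Corollary \ref{c1}]
By \eqref{E} and \eqref{star}, every limit direction of $E$ belongs to $\Lambda$. Conversely, every $q\in\Lambda$ is a limit direction: apply Lemma \ref{geo}(i) with $x=tq$ and $r=\sqrt t$. By Theorem \ref{t1}, the boundary kernels are thus exactly the functions $h_a$, $a\in\Gamma$. They are minimal by Theorem \ref{t2}.

Suppose that $h_a=h_{a'}$ with $a\ne a'$, and put $b=(a+a')/2$. Then $\varphi(b)<1$ by strict convexity. Taking the geometric mean of the two growth bounds gives $h_a(z)\le C(1+|z|)^pe^{b\cdot z}$. Therefore
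\[
1=h_a(z_0)\le C\,\E_{z_0}\bigl((1+|S(t)|)^pe^{b\cdot S(t)}\bigr)=O\bigl(t^p\varphi(b)^t\bigr)\qquad(t\to\infty),
\]
which is impossible. So the functions $h_a$ are distinct.

If $m\ne0$, it follows that the kernels converge along $(z_n)$ exactly when $z_n/|z_n|$ has a single limit point. The Martin and radial compactifications are both metrizable, and the same sequences of $E$ converge in them. They are therefore homeomorphic. If $m=0$, then $\Gamma=\{0\}$. The integral representation follows from the first fact recalled above.
\end{proof}

\section{Discussion of the hypotheses}\label{s8}

\subsection{The domain and the accessibility condition}

Let $\Omega$ be convex and contain a translate of an open cone. Choose $e$ so that the unit ball centered at $e$ lies in that cone. Then $\delta(x+te)\ge t$ for $x\in\Omega$ and $t\ge0$. With $L=|x-x'|$, the polygonal line through $x$, $x+Le$, $x'+Le$, $x'$ shows that $\Omega$ is uniform with $\kappa=2|e|+1$. It becomes star-shaped after a translation, which only increases $\ell$. The uniformity of Lipschitz cones is classical, and follows by scaling from that of bounded Lipschitz domains.

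\begin{prop}\label{p8}
Assume \textup{(H1)}. Hypothesis \textup{(H2)} holds in the following cases.

\textup{(i)} $E$ is a lattice translate of $\Z^d\cap\mathcal C$, where $\mathcal C$ is a closed convex cone with nonempty interior, and $(Z(t))$ is irreducible.

\textup{(ii)} $E$ is the set of points that the walk killed outside $\N^d=\{0,1,\dots\}^d$ can reach from $z_0=(\ell,\dots,\ell)$, where $\ell$ is a large integer.
\end{prop}

In case (ii), replacing $\N^d$ by $E$ does not change $G(z,z')$ for $z\in E$.

\begin{proof}
(i) We may take $E=\Z^d\cap\mathcal C$. Since $E+E\subset E$, a path in $E$ stays in $E$ when translated by a point of $E$. Given $r$, choose $u\in E$ such that all lattice points within $r$ of $u$ lie in $E$. For $|z-z'|\le r$, going through $z+u$ and $z'+u$ gives
\[
F(z,z')\ge F(0,u)\,F(u,u+z'-z)\,F(u,0).
\]
The right-hand side takes finitely many values, all positive.

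(ii) Write each unit lattice vector as a sum of jumps of positive probability. Take $\ell$ larger than the norms of all the partial sums. Then $z_0+\N^d\subset E$, and $F(z,z')\ge c^{|z-z'|}$ for $z,z'\in z_0+\N^d$. Translating paths shows that $E+\N^d\subset E$. By Dickson's lemma, $E$ is a finite union of sets $y_i+\N^d$. If $z'=y_i+u$ with $u\in\N^d$, and $z\in z_0+\N^d$, then
\[
F(z,z')\ge F(z,z_0+u)\,F(z_0,y_i).
\]
This is bounded below when $|z-z'|\le r$.
\end{proof}

Theorem \ref{t2} does not extend to all cones under irreducibility alone. Take the slit plane $E=\Z^2\setminus\{(k,0):k\ge0\}$ and a nearest neighbor walk with $\mu(0,1)=\mu(0,-1)>0$ and $\mu(1,0)>\mu(-1,0)>0$. The function
\[
z=(x_1,x_2)\longmapsto x_2^++\mu(0,1)\sum_{k<0}G\bigl(z,(k,0)\bigr)
\]
is harmonic and grows at most linearly. So does its mirror image in the first axis, and the two are not proportional.

\subsection{The moment condition}

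The counterexample uses rare long jumps, a familiar device for disturbing Green function asymptotics; compare \cite{DRTW}.

\begin{proof}[Proof of Proposition \ref{p1}]
Let $\mu_0$ give mass $1/2$ to the origin and share the remaining mass among all four unit vectors, with mean $m_0$ in the open quadrant $U_0$. We define inductively
\[
\mu_k=\mu_{k-1}+\eps_k\bigl(\mathbf 1_{\{w_k\}}-\mathbf 1_{\{0\}}\bigr),\qquad\eps_k=\exp\bigl(-g(|w_k|)-\sqrt{|w_k|}\,\bigr),
\]
together with open cones $U_k$ containing the mean $m_k$ of $\mu_k$. Let $\varphi_k$ be the generating function of $\mu_k$.

At step $k$, choose a lattice vector $u\in U_{k-1}$ that is not collinear with $m_{k-1}$. Choose $b_k$ with $|b_k|\le1$ and $b_k\cdot m_{k-1}<0<b_k\cdot u$, short enough that $\varphi_{k-1}(b_k)<1$. Let $U_k\subset U_{k-1}\cap\{x:b_k\cdot x<0\}$ be an open cone of aperture at most $1/k$ containing $m_{k-1}$. Take for $w_k$ an integer multiple of $u$ so large that $|w_k|\ge k$ and
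\[
|w_k|e^{-\sqrt{|w_k|}}\le2^{-k-1},\qquad m_k\in U_k,\qquad e^{-b_k\cdot w_k}\le\bigl(1-\varphi_{k-1}(b_k)\bigr)\eps_k/k.
\]
The last condition can be met because $g(r)=o(r)$.

The limit $\mu$ of the measures $\mu_k$ has the required moment. It charges the unit vectors, so (H1) and (H2) hold with $\ell=1$. Its mean $m$ has positive coordinates and lies in every $\overline{U_k}$. Hence $w_k/|w_k|\to m/|m|$.

Let $z_0=(1,1)$ and $\nu_k=\mu-\eps_k\mathbf 1_{\{w_k\}}$. For $i>k$ we have $w_i\in U_k$, so $b_k\cdot w_i<0$. The generating function of $\nu_k$ at $b_k$ is therefore at most $\varphi_{k-1}(b_k)$. Separating the paths that use the jump $w_k$ from the others, we get
\[
G(z,z_0+w_k)\le\frac{e^{-b_k\cdot(z_0-z+w_k)}}{1-\varphi_{k-1}(b_k)}+\eps_kQ(z),\qquad Q(z)=\sum_{t\ge0}(t+1)\P_z(S(t)=z_0).
\]
The first term is at most $e^{|z-z_0|}\eps_k/k$, while $G(z_0,z_0+w_k)\ge\eps_k$. Thus
\[
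\limsup_{k\to\infty}\frac{G(z,z_0+w_k)}{G(z_0,z_0+w_k)}\le Q(z).
\]
For $b=-(\beta,\beta)$ with small $\beta>0$, we have $\varphi(b)\le\varphi_0(b)<1$. This gives $Q(z)\le e^{b\cdot(z-z_0)}(1-\varphi(b))^{-2}$, so $Q(z)<1$ when $z\in E$ is far from the origin.

Suppose that the kernel converged along every sequence with direction $m/|m|$. By interlacing sequences, all the limits would be the same function $\Phi$, and $\Phi(z)\le Q(z)<1$ for some $z$. Now $\P_{z_0}(\tau=\infty)>0$ by the law of large numbers and irreducibility, and
\[
h(z)=\P_z(\tau=\infty)/\P_{z_0}(\tau=\infty)
\]
is harmonic. We have $h\ge1$ by translation of paths. The $h$-process is the walk conditioned on $\tau=\infty$, so it goes to infinity in the direction $m/|m|$. By the facts recalled in Section \ref{s7}, $\nu_h$ would be the unit mass at $\Phi$. Then $\Phi=h\ge1$, a contradiction.
\end{proof}

\end{document}
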